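# Absolute retracts homeomorphic to their squares and pre-Hilbert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niemiec proved that the weak product of any absolute retract is homeomorphic to a pre-Hilbert space $E$ with $E\cong\Sigma E$. We show that no infinite product structure is needed. A nonempty metrizable space $X$ of any weight is homeomorphic to a nonzero such $E$ if and only if it is an AR, is a countable union of strong $Z$-sets, is homeomorphic to $X\times X$, and has a closed copy of itself in every nonempty open subset. A version for manifolds answers a question of Niemiec. The word "strong" cannot be deleted, even for homogeneous $\sigma$-compact spaces. The last condition can be replaced by homogeneity for countable unions of closed finite-dimensional sets, but not in general.

---

Bestvina and Mogilski [7] showed that the weak product
$$W(A,*)=\{(a_n)\in A^\omega:\ a_n=*\text{ for almost all }n\}$$
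of a nondegenerate separable AR is an absorbing set. Niemiec [14] removed separability and proved that $W(A,*)$ is homeomorphic to a pre-Hilbert space $E\cong\Sigma E$, where $\Sigma E=W(E,0)$. He also characterized these spaces and their manifolds by a near-homeomorphism condition on the complement of every $Z$-set, and asked whether the empty $Z$-set suffices.

Maps into a weak product are easily turned into embeddings, because changing remote coordinates hardly moves a point. The general characterizations of nonseparable absorbing sets [12, 17] take the resulting strong universality as a hypothesis. Our main result, Theorem 3.3, needs neither. It says that a nonempty space $X$ is homeomorphic to a nonzero pre-Hilbert space $E\cong\Sigma E$ exactly when

- **(S1)** $X$ is an AR and a countable union of strong $Z$-sets;
- **(S2)** $X\cong X^k$ for some integer $k\ge2$;
- **(S3)** every nonempty open subset of $X$ contains a closed copy of $X$.

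The homeomorphism in (S2) is arbitrary. Nondegenerate weak products of AR's satisfy these conditions, so the result extends Niemiec's theorem, which we use in the last step to obtain the inner product. Theorem 3.2 treats manifolds and answers his question affirmatively.

The closest earlier method is due to Banakh [3], who used Ostrand's covers to pass from universality in every open set to strong preuniversality. He works with compact pairs and a separable ambient ANR carrying a binary operation; for groups and convex sets see [4, §§4.2, 5.3]. We borrow this use of Ostrand's theorem. Here there is no ambient space and no compactness, and closed embeddings must be constructed directly.

One would like to say simply that a homogeneous AR which is a countable union of $Z$-sets and is homeomorphic to its square is topologically a pre-Hilbert space. This is false for two independent reasons. Section 4 gives a $\sigma$-compact counterexample satisfying (S3), in which no point is a strong $Z$-set. (Non-strong $Z$-points appear in [6]. The homogeneous fake Hilbert space of [1] differs from its square.) Section 5 gives a nonseparable counterexample satisfying (S1).

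## 1. Preliminaries

Spaces are metrizable, maps are continuous, and approximation is measured by open covers. We write $\mathbb N=\{0,1,\dots\}$, $I=[0,1]$, and $Q$ for the Hilbert cube. Cardinals are discrete spaces. A *near-homeomorphism* is a map approximable by homeomorphisms.

A closed subset $Z$ of an ANR $X$ is a *$Z$-set* if maps $Q\to X$ are approximable by maps missing $Z$. It is a *strong $Z$-set* if $\mathrm{id}_X$ is approximable by maps $u$ with $\overline{u(X)}\cap Z=\emptyset$. A (*strong*) *$\sigma$-$Z$-space* is a countable union of its (strong) $Z$-sets. Being a $Z$-set is a local property, preserved by closed subsets and locally finite unions. The trace of a strong $Z$-set on an open set is a strong $Z$-set there [14, §4]. A *closed copy* or *$Z$-copy* of a space in an open set $V\subset Y$ is required to be closed, respectively a $Z$-set, in all of $Y$.

An ANR $X$ has *$\omega$-LFAP* if for each open cover there are maps $u_n:X\to X$, $n\in\mathbb N$, close to the identity with respect to it, whose images form a locally finite family. It has the *$\kappa$-discrete cells property* if, for each $n$, maps $I^n\times\kappa\to X$ are approximable by maps sending the cells to a discrete family.

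Call a class $\mathcal C$ *admissible* if it is stable under homeomorphisms, closed subsets, open subsets, finite products and unions of two closed sets. The class $\mathcal C_\sigma$ consists of countable unions of closed members of $\mathcal C$. For connected $X$, let $\Omega=X$ if $X$ is contractible, and otherwise let $\Omega$ be the metrizable open or closed cone over $X$.

We use the following results. Numbers in [14] refer to the arXiv version.

**(F1)** ([2, 10]; see [14, §§3, 4].) A connected ANR of weight $\kappa$ embeds homotopy densely in an infinite-dimensional Hilbert manifold iff it has $\omega$-LFAP and the $\kappa$-discrete cells property. All its $Z$-sets are then strong.

**(F2)** ([14, Theorem 5.1(SU2) and Proposition 6.8].) Let $X$ be a nonempty connected ANR and a $\sigma$-$Z$-space with the properties in (F1). Let $\mathcal C$ be admissible with $X\in\mathcal C_\sigma$. Suppose that for each open $U\subset X$, all maps from members of $\mathcal C$ to $U$ are approximable by $Z$-embeddings into $U$. Then $X$ is homeomorphic to an open subset of a nonzero pre-Hilbert space $E\cong\Sigma E$, and to such an $E$ if $X$ is contractible.

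**(F3)** ([14, Proposition 6.8].) A nonempty connected open subset $X$ of such an $E$ is an ANR and a $\sigma$-$Z$-space, and the projection $X\times\Omega\to X$ is a near-homeomorphism.

**(F4)** (Ostrand [16].) If $\dim P\le n$, each open cover of $P$ is refined by $2n+1$ discrete families of closed sets, any $n+1$ of which cover $P$. Hence any two points of $P$ are covered by a common family.

**(F5)** ([14, Lemma 1.5].) The identity of an ANR is approximable by maps factoring through locally finite-dimensional spaces.

Finally, if $O_1\subset O_2\subset\cdots$ is an open cover of a space, there is a map $\nu\ge1$ with
$$\{\nu\le m\}\subset O_m\quad\text{for all }m.\tag{1-1}$$
Indeed, take $\nu=\sum m\psi_m$ for a subordinate locally finite partition of unity.

## 2. Approximation by $Z$-embeddings

**2.1. Lemma.** *Let $U$ be an ANR and a strong $\sigma$-$Z$-space. Then $U$ has $\omega$-LFAP. Moreover, for each open cover $\mathcal U$ of $U$ there are a space $P$ and maps $v:U\to P$, $w:P\to U$, $\mu:U\to[1,\infty)$ such that $wv$ is $\mathcal U$-close to the identity and each set $\{\mu w\le m\}$ is finite-dimensional.*

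*Proof.* Write $U=\bigcup_{m\ge1}Z_m$ with strong $Z$-sets $Z_m$. Choose a compatible metric $d_0$ whose sets of diameter at most $1$ refine $\mathcal U$. Inductively choose a homotopy $h^m$ starting at the identity, with tracks of $d_{m-1}$-diameter less than $2^{-m-1}$, such that $\overline{h^m_1(U)}$ misses $Z_m$. Then choose a compatible metric $d_m\ge d_{m-1}$ in which these two sets are at distance at least $1$.

Put $H_0=\mathrm{id}$ and $H_{m-1+t}=h^m_tH_{m-1}$ for $t\in I$. Then $d_0(H_t,\mathrm{id})\le1/2$ for all $t\ge0$. For $t\ge m$, the set $H_t(U)$ misses
$$O_m=\bigcup_{i\le m}\{x:\ d_i(x,Z_i)<1/2\}.$$
These open sets cover $U$, so the maps $H_m$ witness $\omega$-LFAP.

By (F5), take $v:U\to P$ and $w_0:P\to U$ with $P$ locally finite-dimensional and $d_0(w_0v,\mathrm{id})<1/2$. By (1-1) there are maps $\nu$ on $P$ and $\mu$ on $U$ with $\dim\{\nu\le m\}\le m$ and $\{\mu\le m\}\subset O_m$. Put $w(p)=H_{\nu(p)}(w_0(p))$. If $\mu w(p)\le m$, then $\nu(p)<m$. ∎

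**2.2. Proposition.** *Let $X$ be a nonempty ANR and a strong $\sigma$-$Z$-space with $X\cong X\times Y$. Let $C$ be a nonempty space having a $Z$-copy in every nonempty open subset of $Y$. Then each map $f$ from $C$ to an open set $U\subset X$ is approximable by $Z$-embeddings into $U$.*

*Proof.* By Lemma 2.1 we may assume that $f=wv$, where now $v:C\to P$, and $w,\mu$ are as in that lemma. Fix an open cover $\mathcal U$ of $U$, refined so that $\mu$ varies by less than $1/2$ on each member. For $m\in\mathbb N$ put
$$P_m=(\mu w)^{-1}([m,m+2])$$
and choose $n_m\in\mathbb N$ with $\dim P_m\le n_m$. Divide $\mathbb N$ into consecutive blocks $J_m$ of length $2n_m+1$, and put $N_m=|J_0|+\dots+|J_m|$.

**I. Disjoint copies of $C$.** The space $Y$ is an ANR without isolated points; fix a metric $d$ on it. For $k\ge1$ choose a locally finite cover $\mathcal W_k$ of $Y$ by nonempty open sets such that $\mathcal W_k$-close maps are homotopic with tracks of diameter less than $2^{-k}$.

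There are $Z$-copies $Z_{k,W}\subset W$ of $C$, for $W\in\mathcal W_k$, forming a discrete family for each $k$, such that the $Z$-sets $Z_k=\bigcup_WZ_{k,W}$ are pairwise disjoint. Indeed, at stage $k$ choose distinct points $y_W\in W\setminus\bigcup_{i<k}Z_i$ one at a time. This is possible because the points already chosen form a closed discrete, hence nowhere dense, set. Surround these points by a discrete family of small open sets and put the copies there.

**II. Coordinates and tolerance.** Fix a homeomorphism $(\pi,\tau):X\to Y\times X$ and put $\pi_j=\pi\tau^j$. Each map
$$\Theta_m=(\pi_0,\dots,\pi_{N_m-1},\tau^{N_m}):X\to Y^{N_m}\times X$$
is a homeomorphism. Let $\varrho_m$ be the pull-back of the maximum metric, formed with $d$ and a fixed metric on $X$. The function
$$\varepsilon_m(x)=\tfrac12\sup_{V\in\mathcal U}\min\{1,\varrho_m(x,X\setminus V)\}$$
is positive on $U$ and $1$-Lipschitz for $\varrho_m$. The open $\varrho_m$-ball in $X$ of radius $\varepsilon_m(x)$ about $x\in U$ lies in a member of $\mathcal U$. Define a map $\delta:U\to(0,1/2]$ by
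$$\delta=(m-\mu)\varepsilon_m+(\mu-m+1)\varepsilon_{m+1}\quad\text{where }m-1\le\mu\le m.$$

**III. The new map.** Every point of $P_m$ has a neighbourhood on which, for some $k\ge1$, we have $2^{-k}<\delta w<2^{2-k}$ and each $\pi_jw$, $j\in J_m$, takes values in a single member of $\mathcal W_k$. Apply (F4) to these neighbourhoods and take preimages under $v$. We obtain closed sets $C_j\subset v^{-1}(P_m)$, $j\in J_m$, such that

- **(C1)** any two points of $v^{-1}(P_m)$ lie in a common $C_j$, $j\in J_m$;
- **(C2)** $C_j$ is a discrete union of closed sets $C_{j,k,W}$, where $k\ge1$ and $W\in\mathcal W_k$, on which $2^{-k}<\delta f<2^{2-k}$ and $\pi_jf\in W$.

Define $e_j:C_j\to Y$ by embedding each $C_{j,k,W}$ as a closed subset of $Z_{k,W}$. This map is injective. It is joined to $\pi_jf|C_j$ by a homotopy whose track at $c$ has diameter less than $\delta f(c)$. By the controlled homotopy extension theorem, it extends to $g_j:C\to Y$ with
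$$d(g_j,\pi_jf)<\delta f,\qquad g_j=\pi_jf\ \text{ on }\{\mu f\le m-1\}\qquad(j\in J_m).$$
For any integer $m\ge\mu f(c)$ put
$$g(c)=\Theta_m^{-1}\bigl(g_0(c),\dots,g_{N_m-1}(c),\tau^{N_m}f(c)\bigr).$$
The coordinates in later blocks are unchanged at $c$, so this does not depend on $m$. Thus $g$ is continuous and $\pi_jg=g_j$ for all $j$.

If $m-1\le\mu f(c)\le m$, the points $f(c)$ and $g(c)$ are at distance less than $\delta f(c)$ in both $\varrho_m$ and $\varrho_{m+1}$. The number $\delta f(c)$ lies between $\varepsilon_mf(c)$ and $\varepsilon_{m+1}f(c)$. Comparison with the larger one shows that $g$ maps into $U$ and is $\mathcal U$-close to $f$. Comparison with the smaller one gives
$$\min\{\varepsilon_mg(c),\varepsilon_{m+1}g(c)\}\le2\,\delta f(c).\tag{2-1}$$

**IV. Verification.** If $g(c)=g(c')$, then $|\mu f(c)-\mu f(c')|<1$. By (C1), $c$ and $c'$ lie in a common $C_j$. Hence $e_j(c)=e_j(c')$ and $c=c'$.

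The closed sets $C_{j,k}=\bigcup_WC_{j,k,W}$ cover $C$. On $C_{j,k}$ the map $\pi_jg$ is a closed embedding. Therefore so is $g$, and $g(C_{j,k})$ lies in the $Z$-set $\pi_j^{-1}(Z_k)$.

It remains to see that the family $\{g(C_{j,k})\}$ is locally finite in $U$. Suppose $c_l\in C_{j_l,k_l}$ and $g(c_l)$ converges in $U$. Then $\mu f(c_l)$ is bounded, so $j_l$ is bounded. By (2-1), $\delta f(c_l)$ is bounded away from zero, so $k_l$ is bounded by (C2). Thus $g$ is a closed embedding whose image is a $Z$-set in $U$. ∎

## 3. Pre-Hilbert spaces and their manifolds

**3.1. Lemma.** *Let $X$ be a nonempty connected ANR and a $\sigma$-$Z$-space, of weight $\kappa$. Suppose $X\cong X\times Y$, where $Y$ contains a closed copy of $X$ contractible in $Y$. Then the class $\mathcal F$ of spaces admitting closed embeddings in $X$ is admissible and contains $I$ and $\kappa$.*

*Proof.* We have $Y\in\mathcal F$ and $X\times X\in\mathcal F$, so $\mathcal F$ is stable under finite products. The space $X$ contains an arc and, by Baire's theorem, is not compact. Thus $I,\mathbb N\in\mathcal F$. Take closed discrete sets $D_i\subset X$ with dense union. Then $\bigcup_iD_i\times\{i\}$ is closed and discrete in $X\times\mathbb N$, so $\kappa\in\mathcal F$.

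Let $C=C_1\cup C_2$ with $C_i\in\mathcal F$ nonempty and closed. Each $C_i$ has a null-homotopic closed embedding in $Y$, which extends to a map $u_i:C\to Y$. For a metric $d\le1$ on $C$, the map
$$\bigl(u_1,\ u_2,\ d(\cdot,C_1)-d(\cdot,C_2)\bigr):C\to Y^2\times[-1,1]$$
is injective and closed. So $C\in\mathcal F$. In particular $[0,\infty)\in\mathcal F$, being the union of two closed copies of $\mathbb N\times I$. Finally, any open subset of a space $C$ has a closed copy in $C\times[0,\infty)$. ∎

**3.2. Theorem.** *For a nonempty connected space $X$ the following are equivalent:*

1. *$X$ is homeomorphic to an open subset of a nonzero pre-Hilbert space $E\cong\Sigma E$;*
2. *$X$ is an ANR and a $\sigma$-$Z$-space, and the projection $X\times\Omega\to X$ is a near-homeomorphism;*
3. *$X$ is an ANR and a strong $\sigma$-$Z$-space, and $X\cong X\times Y$ for a space $Y$ each of whose nonempty open subsets contains a $Z$-copy of $X$.*

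*If these hold and $X$ is contractible, then $X$ is homeomorphic to such an $E$.*

The implication (2)⇒(1) answers the question following [14, Proposition 6.8].

*Proof.* (1)⇒(2) is (F3).

(2)⇒(3). By Lemma 3.1, $X$ contains a closed copy of its weight $\kappa$, and hence so does $\Omega$. Therefore the projection $X\times\kappa\to X$ is approximable by closed embeddings. This gives both properties in (F1), so $X$ is a strong $\sigma$-$Z$-space.

Let $V\subset X$ be open and $x\in V$. If $h:X\times\Omega\to X$ is a homeomorphism close enough to the projection, then $h(\{x\}\times\Omega)\subset V$. This is a $Z$-set, since $\{x\}$ is one, and it contains a closed copy of $X$. Thus $Y=\Omega$ works when $\Omega=X$. In the case of a cone, place these copies in the levels $X\times\{t\}$.

(3)⇒(1). A small open subset of the ANR $Y$ is contractible in $Y$, so Lemma 3.1 applies. Proposition 2.2 applies to every nonempty member of $\mathcal F$. For the members $I^n\times\kappa$ it gives the $\kappa$-discrete cells property, and Lemma 2.1 gives $\omega$-LFAP. Now (F2) yields (1) and the last assertion. ∎

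We arrive at the main result.

**3.3. Theorem.** *A nonempty space $X$ is homeomorphic to a nonzero pre-Hilbert space $E\cong\Sigma E$ if and only if it satisfies* (S1), (S2) *and* (S3).

*Proof.* Necessity, with $k=2$, follows from the proof of (1)⇒(2)⇒(3) above with $\Omega=X$. Conversely, put $Y=X^{2k-2}$. Then $X\times Y\cong X$. By (S3), each nonempty open box in $Y$ contains a closed copy of $X$ on which all coordinates but the first are constant. This is a $Z$-copy, because points of $X$ are $Z$-sets. Apply Theorem 3.2. ∎

In two cases (S3) comes for free. For separable spaces, compare part (A) with [4, §5.3].

**3.4. Corollary.** *A nonempty space $X$ satisfying* (S2) *is homeomorphic to a pre-Hilbert space $E\cong\Sigma E$ in each of these cases:*

- **(A)** *$X$ is a locally convex vector space and a $\sigma$-$Z$-space;*
- **(B)** *$X$ is homogeneous, satisfies* (S1), *and is a countable union of closed finite-dimensional sets.*

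*Proof.* (A) The space $X$ is an AR and is homotopy dense in its completion, which is homeomorphic to a Hilbert space [19]. So (S1) holds by (F1).

Let $V=\{p<1\}$, where $p$ is a continuous seminorm. As $X$ is incomplete, there is a polygonal path $\gamma:[0,\infty)\to V$ converging to a point of the completion outside $X$. The map
$$x\mapsto\bigl(x/(1+p(x)),\ \gamma(p(x))\bigr)$$
is a closed embedding of $X$ in $X^2$ with image in $V\times V$. With translations and (S2), this gives (S3).

(B) By homogeneity and connectedness, all nonempty open sets have the same weight $\kappa$. Each contains a closed copy of $\mathbb N$, by Baire's theorem. Applying the argument for $\kappa$ in Lemma 3.1 inside an open box of $X^k$, we see that each contains a closed copy of $\kappa$.

Let $C\subset X$ be closed with $\dim C\le n$, and let $V\subset X$ be nonempty and open. Identify $X$ with a power having at least $4n+3$ factors. Then $V$ contains a set $\prod_{j=0}^{2n}(V_j\times V_j')\times\{z\}$ with $V_j,V_j'\subset X$ nonempty and open. Choose nonempty open sets $O_j,O_j'$ contractible in $V_j,V_j'$, respectively.

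Every point of $C$ has a neighbourhood which, for each $j$, is moved into $O_j$ by some homeomorphism of $X$. Apply (F4) to these neighbourhoods. The union of the $j$-th family has a closed copy in $O_j\times O_j'$, with the second coordinate distinguishing its members. This embedding extends to a map $C\to V_j\times V_j'$. Together these maps give a $Z$-copy of $C$ in $V$.

The proof of (3)⇒(1) in Theorem 3.2 now applies with $Y=X^{k-1}$ and the admissible class of finite-dimensional members of $\mathcal F$. ∎

## 4. A homogeneous $\sigma$-compact counterexample

We first build a tree of Hilbert cubes, in the spirit of Jakobsche's trees of manifolds [11].

A *$Z$-cube* is a $Z$-set homeomorphic to $Q$. We use the $Z$-set unknotting theorem [8] in the following form. If two $Z$-embeddings of a compactum are joined in an open set $O\subset Q$ by a homotopy with tracks of diameter less than $\delta$, then one is carried to the other by a homeomorphism supported in $O$ and moving points less than $\delta$.

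The next lemma is a standard shrinking argument. The one after it is a labelled variant of the equivalence of dense tame decompositions due to Banakh and Repovš [5].

**4.1. Lemma.** *If $\mathcal A$ is a null family of disjoint $Z$-cubes in $M\cong Q$, then the quotient map $q:M\to M/\mathcal A$ is a near-homeomorphism.*

*Proof.* We check Bing's shrinking criterion. Given $\varepsilon>0$, put the finitely many members of diameter at least $\varepsilon$ in disjoint open sets $O$ with $\operatorname{diam}q(O)<\varepsilon$. For each such member $A$, homotheties give cubes $A=A^0\supset\dots\supset A^m$ with $\operatorname{diam}A^m<\varepsilon$, and homeomorphisms $A^i\to A^{i+1}$ that are $\varepsilon/3$-homotopic to the identity in $A^i$.

Realize these successively by homeomorphisms of $M$ moving points less than $\varepsilon/3$. Support the $i$-th one in $O$, so near $A^i$ that the current image of any other member meeting the support has diameter less than $\varepsilon/3$. At the end all members have images of diameter less than $\varepsilon$. ∎

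Call a null family of disjoint $Z$-cubes, labelled by integers, *full* if every nonempty open set contains members with each label.

**4.2. Lemma.** *Let $\mathcal A,\mathcal B$ be full families in $M\cong Q$. Let $K$ be a $Z$-set missing their members, let $\lambda:M\to\mathbb R$ be a map constant on each member, and let $\varepsilon>0$. Some homeomorphism $h$ of $M$ fixes $K$ pointwise, carries $\mathcal A$ onto $\mathcal B$ preserving labels, and satisfies $|\lambda h-\lambda|<\varepsilon$.*

*Proof.* We enumerate the families as $A_1,A_2,\dots$ and $B_1,B_2,\dots$ during the construction. Let $p_k:M\to M_k$ and $q_k:M\to N_k$ collapse all members of $\mathcal A$, respectively $\mathcal B$, except the first $k$. By Lemma 4.1 these are near-homeomorphisms, so they send saturated $Z$-sets to $Z$-sets. We construct homeomorphisms $h_k:M_k\to N_k$ fixing $K$ and taking $A_i$ onto $B_i$ for $i\le k$.

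Approximate $p_0,q_0$ by homeomorphisms $p',q'$ which, after unknotting, agree with them on $K$. Put $h_0=q'(p')^{-1}$. The function $\lambda$ descends to both quotients, and we may arrange that $h_0$ changes it by less than $\varepsilon/2$.

Given $h_k$, choose unused members $A_{k+1},B_{k+1}$ with equal labels such that the points $h_kp_k(A_{k+1})$ and $q_k(B_{k+1})$ are very close. Either member may be prescribed, so by alternating we exhaust both families. On $Z=K\cup A_1\cup\dots\cup A_{k+1}\subset M_{k+1}$, define $j:Z\to N_{k+1}$ to be $h_k$ on the old part and any homeomorphism $A_{k+1}\to B_{k+1}$ on the new one.

Approximate the bonding maps $p:M_{k+1}\to M_k$ and $q:N_{k+1}\to N_k$ by homeomorphisms $p',q'$. The $Z$-embeddings $h_kp'|Z$ and $q'j$ are close, so a small homeomorphism $u$ of $N_k$ carries the first to the second. Then $h_{k+1}=(q')^{-1}uh_kp'$ extends $j$. The errors between $qh_{k+1}$ and $h_kp$, and between $ph_{k+1}^{-1}$ and $h_k^{-1}q$, can be made arbitrarily small.

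Make them less than $2^{-k}\eta$ even when followed by any composite of bonding maps and at most one $h_i^{\pm1}$, $i\le k$. Then the maps $h_k$ and $h_k^{-1}$ induce mutually inverse maps between $\varprojlim M_k=M$ and $\varprojlim N_k=M$. The first fixes $K$ and agrees with $h_k$ on $A_k$. For small $\eta$ it is as required. ∎

Work in $Q\times[0,3]^{\mathbb N}$, whose additional coordinates are $\lambda_0,\lambda_1,\dots$. Put $T_0=H_{-1}=Q\times\{0\}$. Given a cube $A_k\subset T_k$, let $H_k=A_k\times[0,3]$ be the cylinder over it in the direction $\lambda_k$, and put $T_{k+1}=T_k\cup H_k$. Choose the cubes $A_k$ and labels $n(k)\in\mathbb Z$ so that

- **(T1)** the $A_k$ are disjoint and their diameters tend to zero;
- **(T2)** $A_k$ is a $Z$-cube in some $H_j$, $j<k$, and $\lambda_j$ is constant on it if $j\ge0$; we call $A_k$ a *child* of $H_j$;
- **(T3)** the children of each $H_j$ form a full family in it.

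There are countably many requirements, and at each step only finitely many $Z$-sets have to be avoided, so this is possible. Each $A_k$ is a $Z$-set in $T_k$, and unknotting shows inductively that $T_k\cong Q$.

Put $T=\bigcup T_k$. For $t=k+\theta$ with $\theta\in I$, let $r_t:T\to T$ multiply $\lambda_k$ by $\theta$ and set all later coordinates to zero. Put $r_\infty=\mathrm{id}$. The *branches*
$$B_k=r_k^{-1}(A_k)=A_k\cup\{\lambda_k>0\}$$
are closed in $T$ and have diameters tending to zero. For $n\in\mathbb Z$ put
$$\Lambda_n=\sum_{n(k)=n}\lambda_k.$$
At each point only finitely many $\lambda_k$ are nonzero.

**4.3. Lemma.** *For $x,y\in T$ and $s\in\mathbb Z$ there is a homeomorphism $h$ of $T$ with $h(x)=y$ such that the functions $\Lambda_{n+s}h-\Lambda_n$ are continuous and tend uniformly to zero as $n\to\infty$.*

*Proof.* Choose $k$ such that $x,y\in T_k\setminus\bigcup_{i\ge k}A_i$. The cubes $A_i\subset T_k$ with $i\ge k$ form a full family in $T_k$. By homogeneity of $Q$ and Lemma 4.2, some homeomorphism $h$ of $T_k$ sends $x$ to $y$ and permutes these cubes, adding $s$ to their labels.

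Whenever $h$ has been defined on $A_i$, $i\ge k$, with $h(A_i)=A_{i'}$, extend it to $H_i\to H_{i'}$ by $h\times\mathrm{id}$. Correct the extension by Lemma 4.2, with $K=A_{i'}$, so that it matches the children, adds $s$ to their labels, and satisfies
$$|\lambda_{i'}h-\lambda_i|<2^{-i}.\tag{4-1}$$
Proceeding by generations gives a bijection $h$ of $T$ and a permutation $i\mapsto i'$ of $\{k,k+1,\dots\}$ with $h(B_i)=B_{i'}$.

Each $hr_m$ is continuous. If $z\notin T_m$, then $z$ and $r_m(z)$ lie in a common $B_i$ with $i\ge m$. Hence $hr_m\to h$ uniformly, and $h$ is continuous. The same applies to $h^{-1}$.

The functions $\lambda_{i'}h$ and $\lambda_i$ vanish off $B_i$ and are constant on the branch of each child of $H_i$. So (4-1) holds on all of $T$. Summing over $i\ge k$ with $n(i)=n$ proves the assertion, since the indices below $k$ contribute continuous terms for only finitely many $n$. ∎

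Let $T^*$ be $T$ with the coarsest finer topology making all $\Lambda_n$ continuous. The maps in Lemma 4.3 are homeomorphisms of $T^*$. A sequence converges in $T^*$ iff it converges in $T$ and, for each $n$, the vectors $(\lambda_k)_{n(k)=n}$ converge in $l^1$. Since $r_t$ increases no $\lambda_k$, it is jointly continuous on $T^*\times[0,\infty]$.

Fix $o\in T_0$. Put $D_n=2^{-n}\mathbb Z\cap[0,1)$ and $D=\bigcup_{n\ge0}D_n$. Let $W\subset(T^*)^D$ consist of the points with almost all coordinates equal to $o$, and let $\mathbf o$ be the point with all coordinates $o$. For a half-open dyadic interval $S\subset[0,1)$ of length $2^{-m}$ and for $n\ge m$, define
$$\varphi_{S,n}(x)=\min\Bigl\{\min_{i\in S\cap D_n}\Lambda_n(x_i),\ \max_{i\in S\cap D_n}(\Lambda_n(x_i)-2)^+\Bigr\}.$$
Let $X$ be $W$ with the coarsest finer topology making each map $(\varphi_{S,n})_n:X\to c_0$ continuous. It is metrizable.

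Call a sequence $(x^l)$ *tame* if $\sup_l\varphi_{S,n}(x^l)\to0$ as $n\to\infty$, for each $S$. A sequence converges in $X$ iff it converges in $W$ and is tame. Directly from the formula:

**(T4)** If $(x^l)$ is tame and $\Lambda_n(y_i^l)\le\Lambda_n(x_i^l)+\eta_n$ for all $i,l,n$, where $\eta_n\to0$, then $(y^l)$ is tame.

**4.4. Theorem.** *The space $X$ is a homogeneous $\sigma$-compact AR and a $\sigma$-$Z$-space. It is homeomorphic to $X^2$ and satisfies* (S3). *None of its points is a strong $Z$-set, and it is not homeomorphic to a locally convex space.*

*Proof.* **Homogeneity and the square.** For homogeneity, apply Lemma 4.3 with $s=0$ in finitely many coordinates and use (T4).

Next take $h$ from that lemma with $h(o)=o$ and $s=-1$. Send $x$ to $(y,z)$, where $y_i=h(x_{i/2})$ and $z_i=h(x_{(1+i)/2})$. This is a homeomorphism $W\to W^2$. The differences
$$\varphi_{S,n-1}(y)-\varphi_{S/2,n}(x),\qquad\varphi_{S,n-1}(z)-\varphi_{(1+S)/2,n}(x)$$
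tend uniformly to zero. Also
$$\varphi_{[0,1),n}\le\max\{\varphi_{[0,1/2),n},\varphi_{[1/2,1),n}\}.$$
So tameness is preserved in both directions, and $X\cong X^2$.

**The AR property.** The subspace $W_k=X\cap T_k^D$ has the product topology, since almost all $\Lambda_n$ vanish on $T_k$. It is a $\sigma$-compact AR, and $X=\bigcup W_k$. By (T4), applying $r_t$ coordinatewise gives a continuous map $X\times[0,\infty]\to X$. Its restrictions to $X\times[k,\infty]$ are deformations into $W_k$ which converge continuously to the identity.

By Hanner's criterion [9, Theorem 7.2], a separable space dominated by a sequence of ANR's through homotopies converging to the identity is an ANR. As $X$ deforms into $W_0$, it is an AR.

**$Z$-sets and (S3).** The closed sets $X_m=\{x:\ x_i=o\text{ for }i\notin D_m\}$ cover $X$. Let $u_k$ replace the coordinate with index $2^{-k}$ by a fixed point of $T_0\setminus\{o\}$. By (T4) these maps are continuous and converge continuously, hence uniformly on compacta, to the identity. For $k>m$ they miss $X_m$. So each $X_m$ is a $Z$-set.

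Each neighbourhood of $\mathbf o$ contains a closed copy of $W_0\cong W(Q,*)$, and hence of $Q\times W(I,0)$. Embed $X$ in $Q$ and write it as an increasing union of compacta $L_n$. For a metric $d\le1$ on $Q$, the map $x\mapsto(x,(d(x,L_n))_n)$ is a closed embedding in $Q\times W(I,0)$. Homogeneity now gives (S3).

**The point $\mathbf o$ is not a strong $Z$-set.** For $n\ge1$ choose a child $A_k$ of $T_0$ with label $n$, within $1/n$ of $o$. Choose a child $G_n=A_{k'}$ of $H_k$ with label $n$, at a height $t\in(1,2)$. On $G_n$ we have $\Lambda_n=t$ and $\Lambda_m=0$ for $m\ne n$. Hence $G_n\to o$ in $T^*$.

Put $F_n=\{x\in X:\ x_i\in G_n\text{ for all }i\in D_n\}$. If $S$ has length at least $2^{-n}$, all $\varphi_{S,m}$ vanish on $F_n$. Indeed, for $m=n$ the maximum in the definition is zero. For $m\ne n$ we have $\Lambda_m(x_i)=0$ at the left endpoint $i$ of $S$. Thus $F_n\to\mathbf o$ in $X$.

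Let $J_n$ be an arc which descends vertically from the top of $H_k$ to a point of $G_n$ and then rises to the top of $H_{k'}$. We have $\Lambda_n>1$ on $J_n$, and $\Lambda_n\ge3$ at its ends. Consider the finite-dimensional cube $K_n=J_n^{D_n}\subset X_n$. The continuous function $\Phi=\sup_m\varphi_{[0,1),m}$ satisfies
$$\Phi\ge1\text{ on }\partial K_n,\qquad\Phi=0\text{ on }F_n.\tag{4-2}$$

Let $\rho_n:T\to\mathbb R$ be the distance from $G_n$, with sign $+$ on $B_{k'}$ and sign $-$ elsewhere. It is continuous and has opposite signs at the ends of $J_n$. So the map $R_n(x)=(\rho_n(x_i))_{i\in D_n}$ has zero set $F_n$, and $R_n|\partial K_n$ is essential in $\mathbb R^{D_n}\setminus\{0\}$.

Any map $u:X\to X$ close enough to the identity is joined to it by a homotopy changing $\Phi$ by less than $1$. By (4-2), $R_nu|\partial K_n$ is still essential. Therefore $u(K_n)$ meets $F_n$ for every $n$, and $\mathbf o\in\overline{u(X)}$.

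By homogeneity no point is a strong $Z$-set, so (S1) fails. The last assertion follows from Corollary 3.4(A) and Theorem 3.3. ∎

## 5. Homogeneity does not replace (S3)

This example combines the transfinite elimination of maps, as in [13], with a homogeneous tree-graded space, as in [15]. Its last step is the usual argument that the Hilbert cube lacks property C.

Realize $Q$ as $\prod_{n\ge1}[0,1/n]\subset l^2$, and let $\sigma$ be its set of finitely supported points. There is a set $B$ with $\sigma\subset B\subset Q$ such that

**(R)** for each Cantor set $K\subset Q\setminus\sigma$ and each injective map $g:K\to Q\setminus\sigma$ without fixed points, some $y\in K\cap B$ has $g(y)\notin B$.

Indeed, list these pairs as $(K_\xi,g_\xi)$, $\xi<\mathfrak c$. Choose $y_\xi\in K_\xi$ so that $y_\xi$ and $g_\xi(y_\xi)$ differ from all earlier points of either kind, and put $B=\sigma\cup\{y_\xi:\xi<\mathfrak c\}$. By (R), both $B$ and its complement meet every Cantor set in $Q\setminus\sigma$.

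Start with a point $o$. For each $b\in B$ attach to it a copy of $Q$, called a *sheet*, by the point $b$. At every new point having position $z\in B$ in its sheet, attach a new sheet by $b$ for each $b\in B\setminus\{z\}$. Repeat this $\omega$ times. Let $\widehat T$ be the union with its path metric $d$, and let $T\subset\widehat T$ be the union of the copies of $B$.

Each point of $T$ occupies each position $b\in B$ in exactly one sheet. The construction can therefore be restarted at any such point, and $T$ is isometrically homogeneous.

The space $\widehat T$ is CAT(0), and its geodesics consist of finitely many segments in distinct sheets. If $\pi_S:\widehat T\to S=Q$ is the nearest-point projection onto a sheet, then
$$d(x,y)=\sum_S\|\pi_Sx-\pi_Sy\|,\tag{5-1}$$
with finitely many nonzero terms. Also $x\in T$ iff $\pi_Sx\in B$ for all $S$. Write $|x|=d(x,o)$.

Let $X$ be the set of sequences in $T$ that are eventually $o$, with the metric $\sum_id(x_i,y_i)$. Let $\mathbf o=(o,o,\dots)$.

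**5.1. Theorem.** *The space $X$ is isometrically homogeneous, is isometric to its square with the sum metric, and satisfies* (S1). *It fails* (S3) *and is not homeomorphic to a locally convex space.*

*Proof.* The first two assertions are immediate.

**The AR property.** Choose a map $H:Q\times[0,\infty)\to Q$ with $\|H(y,r)-y\|\le r$, and $H(y,r)\in\sigma$ for $r>0$. For $x\in T$ and $t\in I$, let $p$ be the point of the geodesic $[o,x]$ with $|p|=t|x|$. Let $r$ be its distance from the nearer end of the segment containing it. For $0<\theta\le1$ put $c_t^\theta(x)=H(p,\theta r)$, computed in the sheet of that segment, and put $c^\theta_t(o)=o$.

Ends of segments belong to $T$, so $c_t^\theta(x)\in T$. Moreover
$$c_0^\theta=o,\qquad c_1^\theta=\mathrm{id},\qquad d(c_t^\theta(x),p)\le\theta|x|,\qquad|c_t^\theta(x)|\le|x|.$$
The point $p$ depends continuously on $(x,t)$, and the segment in a sheet $S$ is $[\pi_So,\pi_Sx]$. Hence $r$ is continuous and the sheet is locally constant where $r>0$. So $c^\theta$ is continuous. Applied coordinatewise, it contracts $X$.

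Let $O$ be a nonempty finite intersection of open balls in $X$; we may assume $\mathbf o\in O$. Distances to the centres are convex along the coordinatewise geodesic contraction. Therefore any compact subset of $O$ is contracted within $O$ by $c^\theta$ for small $\theta$. By Toruńczyk's criterion [18], a space with an open base whose nonempty finite intersections are homotopically trivial is an ANR. So $X$ is an AR.

**Strong $Z$-sets.** Put $X_m=\{x:\ x_i=o\text{ for }i\ge m\}$. Let $\varepsilon:X\to(0,1]$ be $1$-Lipschitz. By (1-1) there is a map $\nu\ge m$ with $\sum_{i>\nu(x)-1}|x_i|<\varepsilon(x)$. Take an isometric path $\gamma:I\to T$ starting at $o$, and put $\beta(s)=(1-|s-1|)^+$. Define
$$u(x)_i=\begin{cases}c^1_{\min\{1,\nu(x)-i\}}(x_i),&i\le\nu(x),\\ \gamma\bigl(\varepsilon(x)\beta(i-\nu(x))\bigr),&i\ge\nu(x).\end{cases}$$
Then $d(u(x),x)\le3\varepsilon(x)$ and $d(u(x),X_m)\ge\varepsilon(x)\ge\varepsilon(u(x))/4$. So $\overline{u(X)}$ misses $X_m$. Since $\varepsilon$ can be adapted to any open cover, (S1) follows.

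**Failure of (S3).** The space $B$ has a closed copy in $X$. It suffices to exclude a closed embedding $f:B\to X$ into the ball of radius $2^{-7}$ about $\mathbf o$. Suppose that $f$ is one.

For $p=(i,S)$ put $\pi_p(x)=\pi_S(x_i)$, $b_p=\pi_p(\mathbf o)$ and $f_p=\pi_pf:B\to B$. By separability, $f_p\equiv b_p$ outside a countable set $\Pi$ of indices. Extend the maps $f_p$, $p\in\Pi$, to maps $G\to Q$, where $G\supset B$ is a $G_\delta$-set in $Q$. The set $Q\setminus G$ contains no Cantor set, so it is countable. By (5-1) and density,
$$\sum_{p\in\Pi}\|f_p(y)-b_p\|\le2^{-7}\qquad(y\in G).\tag{5-2}$$

We claim that the $G_\delta$-set
$$R=\{y\in G\setminus\sigma:\ f_p(y)\ne y\text{ for all }p\in\Pi\}$$
is countable. Otherwise it contains a Cantor set $K$. At each of the uncountably many points of $K\cap B$, almost all $f_p$ take the value $b_p$. Passing to a smaller Cantor set, we may assume $f_p\equiv b_p$ on $K$ for all $p$ outside a finite set $F\subset\Pi$.

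Shrinking $K$ again, we make each $f_p$, $p\in F$, constant or injective on $K$, with image inside $\sigma$ or disjoint from it. By (R) and $f_p(B)\subset B$, we get $f_p(K)\subset B$. Consider
$$L=\{x\in X:\ \pi_p(x)\in f_p(K)\text{ for }p\in F,\quad\pi_p(x)=b_p\text{ for }p\notin F\}.$$
On sequences in $\widehat T$, the same conditions define a closed subset of a finite product of finite unions of sheets, and they force all coordinates into $T$. Hence $L$ is compact. The compact set $f^{-1}(L)\subset B$ contains the dense subset $K\cap B$ of $K$. So $K\subset B$, a contradiction. This proves the claim.

For $p\in\Pi$ and $k\in\mathbb Z$ put
$$O_{p,k}=\{y\in G:\ \|y-b_p\|<2^{2-k},\ \|f_p(y)-b_p\|>2^{-k}\}.$$
If $f_p(y)=y\ne b_p$, then $y$ lies in some $O_{p,k}$. So these sets cover $Q$ except for part of $\sigma$ and a countable set. The exceptional set is a countable union of zero-dimensional sets; denote them by $S_n$ with $n$ odd.

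By (5-2), only $k\ge8$ occur. For fixed $k$, the relatively open sets $O_{p,k}$ have order at most $2^{k-7}$ and diameter at most $2^{3-k}$. By barycentric refinement, their union is covered by $2^{k-7}$ disjoint families of relatively open sets of at most that diameter. Denote the unions of these families by $S_n$, with $n$ even and $2^{k-6}<n\le2^{k-5}$. Put $S_2=S_4=\emptyset$.

Now $Q=\bigcup_nS_n$, and each $S_n$ is a disjoint union of relatively open pieces of diameter at most $1/(4n)$. Add the pieces meeting $\{y_n\le1/(2n)\}$ to the face $\{y_n=0\}$, and the other pieces to the opposite face. The two resulting sets are separated. So there is a closed partition between these faces which misses $S_n$. The partitions have empty intersection, contrary to Brouwer's theorem and compactness.

Thus (S3) fails. The last assertion follows from Corollary 3.4(A) and Theorem 3.3. ∎

The space in Theorem 5.1 has weight $\mathfrak c$. We have not settled the separable case:

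*Does every separable homogeneous space satisfying* (S1) *and* (S2) *satisfy* (S3)?

## References

1. R. D. Anderson, D. W. Curtis, J. van Mill, *A fake topological Hilbert space*, Trans. Amer. Math. Soc. **272** (1982), 311–321.
2. T. Banakh, *Characterization of spaces admitting a homotopy dense embedding into a Hilbert manifold*, Topology Appl. **86** (1998), 123–131.
3. T. Banakh, *The strong universality of ANRs with a suitable algebraic structure*, arXiv:2102.03648.
4. T. Banakh, T. Radul, M. Zarichnyi, *Absorbing Sets in Infinite-Dimensional Manifolds*, VNTL, Lviv, 1996.
5. T. Banakh, D. Repovš, *Universal nowhere dense subsets of locally compact manifolds*, arXiv:1302.5651.
6. M. Bestvina, P. Bowers, J. Mogilski, J. Walsh, *Characterization of Hilbert space manifolds revisited*, Topology Appl. **24** (1986), 53–69.
7. M. Bestvina, J. Mogilski, *Characterizing certain incomplete infinite-dimensional absolute retracts*, Michigan Math. J. **33** (1986), 291–313.
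8. T. A. Chapman, *Lectures on Hilbert Cube Manifolds*, CBMS Regional Conf. Ser. 28, Amer. Math. Soc., 1976.
9. O. Hanner, *Some theorems on absolute neighborhood retracts*, Ark. Mat. **1** (1951), 389–408.
10. D. W. Henderson, *Z-sets in ANR's*, Trans. Amer. Math. Soc. **213** (1975), 205–216.
11. W. Jakobsche, *Homogeneous cohomology manifolds which are inverse limits*, Fund. Math. **137** (1991), 81–95.
12. K. Koshino, *Characterizations of topological manifolds modeled on absorbing sets in non-separable Hilbert spaces and the discrete cells property*, arXiv:1903.06378.
13. J. van Mill, *Domain invariance in infinite-dimensional linear spaces*, Proc. Amer. Math. Soc. **101** (1987), 173–180.
14. P. Niemiec, *Normal systems over ANR's, rigid embeddings and nonseparable absorbing sets*, arXiv:1107.1502.
15. D. Osin, M. Sapir, *Universal tree-graded spaces and asymptotic cones*, Internat. J. Algebra Comput. **21** (2011), 793–824.
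16. P. A. Ostrand, *Dimension of metric spaces and Hilbert's problem 13*, Bull. Amer. Math. Soc. **71** (1965), 619–622.
17. K. Sakai, M. Yaguchi, *Characterizing manifolds modeled on certain dense subspaces of non-separable Hilbert spaces*, Tsukuba J. Math. **27** (2003), 143–159.
18. H. Toruńczyk, *Concerning locally homotopy negligible sets and characterization of $l_2$-manifolds*, Fund. Math. **101** (1978), 93–110.
19. H. Toruńczyk, *Characterizing Hilbert space topology*, Fund. Math. **111** (1981), 247–262; correction, ibid. **125** (1985), 89–93.
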